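# Near-Optimal Online Scheduling of Moldable Task Graphs under Common Speedup Models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study online makespan minimization for graphs of moldable tasks under the roofline, communication, Amdahl and general speedup models. The best known competitive ratios, given by Perotin and Sun, are about 2.62, 3.39, 4.55 and 4.63. We present a deterministic algorithm with ratios 2.49, 2.89, 3.42 and 3.42 on any number of processors. We also prove lower bounds for *every* deterministic algorithm: $\pi^2/3-1\approx2.289$ for the communication model, and $\rho_*\approx3.146$ for the Amdahl and general models, where $\rho_*=2+\ln\rho_*$. The constant $\rho_*$ is the exact asymptotic ratio when the maximum speedup of each task is large, yet small compared with the platform. Without this restriction, we show that the optimal ratio is strictly larger than $\rho_*$. Its exact value remains open.

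**Keywords:** Task graph, moldable task, online scheduling, competitive ratio, lower bound.

## 1 Introduction

A *moldable* task can run on any number of processors, but that number is fixed when the task starts. This paper considers graphs of such tasks that are revealed online: the scheduler learns of a task only when its predecessors have completed. The objective is to minimize the makespan on $P$ identical processors.

Perotin and Sun [12] studied this problem under four common speedup models. Their algorithm chooses each allocation from $P$ and the parameters of the task alone, and then applies list scheduling. For three of the models they proved that no algorithm of this form does better. This leaves open what an unrestricted online algorithm can achieve.

Let $\rho_*=3.146\ldots$ be the root greater than 1 of $\rho=2+\ln\rho$. Our contributions are the following (see also Table 1).

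- We give an algorithm whose allocations depend on the reservations already made. It improves all four ratios, including the roofline ratio of Feldmann et al. [5].
- We prove lower bounds against all deterministic algorithms. For the Amdahl and general models, the upper bound is within 9% of the lower bound.
- For these two models, we show that the optimal deterministic ratio tends to $\rho_*$ as $\delta\to0$ if every task has maximum speedup between $1/\delta$ and $\delta P$.
- We disprove the natural conjecture that $\rho_*$ is also optimal for unrestricted tasks.

**Table 1.** Bounds on the deterministic competitive ratio.

| Speedup model | Roofline | Comm. | Amdahl | General |
|---|---|---|---|---|
| Upper bound in [12] | ≈ 2.62 | ≈ 3.39 | ≈ 4.55 | ≈ 4.63 |
| Upper bound in this paper | **2.49** | **2.89** | **3.42** | **3.42** |
| Lower bound for all algorithms | 2 (from [4]) | **> 2.289** | **> 3.146** | **> 3.146** |

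Section 2 reviews earlier work and Section 3 defines the problem. Section 4 presents and analyzes the algorithm. Section 5 proves the lower bounds, and Section 6 shows that $\rho_*$ cannot be attained for unrestricted tasks. Section 7 concludes.

## 2 Related Works

**Offline Scheduling of Task Graphs.** For monotonic tasks, Lepère et al. [10] obtained a 5.236-approximation, which Jansen and Zhang [9] improved to about 4.73. Under a convexity assumption, Chen [3] and Jansen and Ohnesorge [7] obtained ratios of about 3.02 and 2.80. Jansen and Ohnesorge [8] then gave a $(2+\varepsilon)$-approximation for all monotonic tasks. These algorithms need the whole graph in advance.

**Online Scheduling of Task Graphs.** For sequential tasks, list scheduling is $(2-1/P)$-competitive [6], and no deterministic algorithm does better [4]. For the roofline model, Feldmann et al. [5] obtained the ratio 2.618, which is optimal when the work of a task is unknown. Benoit et al. [2] gave the first constant ratios for the other three models, and [12] improved them. Our results are consistent with the lower bounds of [5, 12], because our algorithm knows the work of a revealed task and is not a list scheduler with local allocations. For power-law speedups, no constant ratio is possible even with preemption [11].

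**Techniques.** We use the area and critical-path bounds of Graham [6]. Coupling the two bounds for tasks on the critical path is in the spirit of [12, 7]. Pricing capacity by a convex function of the load is a standard idea in online load balancing [1].

## 3 Problem Statement

### 3.1 Model and Objective

We use the model of [12]. A task runs without preemption on $p\in\{1,\dots,P\}$ processors for time
$$t(p)=\frac{w}{\min(p,\bar p)}+d+c(p-1),$$
where $w,d,c\ge0$, $w+d>0$, and $\bar p$ is a positive integer. This is the **general model**. It has three special cases:

- the **roofline model**, with $d=c=0$;
- the **communication model**, with $d=0$ and $\bar p\ge P$;
- **Amdahl's model**, with $c=0$ and $\bar p\ge P$.

The *area* $p\,t(p)$ is always at least $t(1)=w+d$. We write $t^{\min}=\min_p t(p)$ and call $t(1)/t^{\min}$ the *maximum speedup*. A subscript $j$ refers to task $j$, and $x_+=\max(x,0)$.

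The tasks form a directed acyclic graph. A task and its parameters are revealed when all its predecessors have completed. An algorithm is *$\rho$-competitive* if its makespan satisfies $T\le\rho\,T^{\rm opt}$ for every $P$ and every graph, where $T^{\rm opt}$ is the offline optimum.

### 3.2 Lower Bound on Optimal Makespan

Given weights $\alpha,\beta>0$, define the *budget* of a task by
$$B=\min_{1\le q\le P}\Big(\beta+\frac{\alpha q}{P}\Big)t(q).\tag{1}$$

**Lemma 1.** *For every path $\Pi$ of the graph,*
$$\sum_{j\in\Pi}B_j+\frac\alpha P\sum_{j\notin\Pi}t_j(1)\le(\alpha+\beta)T^{\rm opt}.$$

*Proof.* Let $q_j$ be the allocations of an optimal schedule. The left side is at most $\beta\sum_{j\in\Pi}t_j(q_j)+\frac\alpha P\sum_jq_jt_j(q_j)$. The first sum is at most $T^{\rm opt}$ and the second is at most $PT^{\rm opt}$. ∎

## 4 A New Online Algorithm

### 4.1 Algorithm Description

The algorithm uses weights $\alpha\ge\beta\ge1$, and we set $\rho=\alpha+\beta$. It also uses a continuous, piecewise smooth, nondecreasing function $V$ on $[0,1]$ that vanishes near 0 and has $V(1)=1$.

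Let $y(s)$ be the fraction of processors that are unreserved at time $s$, given the reservations made so far. We think of a clock running at speed $V(y(s))$. Each task must finish before this clock has advanced by its budget. Tasks therefore run slowly and efficiently when the platform is busy.

> **Algorithm 1.** When a task is revealed at time $r$ (simultaneous tasks are handled in any order):
>
> 1. Let $r\le\tau_1\le\dots\le\tau_P$ be the earliest times from which the processors are free.
> 2. Compute the deadline $f$ with $\int_r^fV(y(s))\,ds=B$.
> 3. Choose the smallest $p$ with $\tau_p+t(p)\le f$.
> 4. Run the task on the first $p$ processors, starting at time $\tau_p$. For $i\le p$, reserve processor $i$ throughout $[\tau_i,\tau_p+t(p))$.

Step 4 replaces $y$ by $(y-p/P)_+$ on $[r,\tau_p+t(p))$ and leaves it unchanged elsewhere.

### 4.2 Analysis Framework

Fix a task, and let $q$ attain the minimum in (1). Then $t(q)<t(i)$ for all $i<q$. Hence $q\le\bar p$ and $w\ge cq(q-1)$, and the latter inequality is strict if $q\ge2$.

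Put $v_i=V(i/P)-V((i-1)/P)$ and $\zeta(x)=\int_0^xV(y)y^{-2}dy$. For real $\xi\in[1,P]$,
$$\sum_{i\le\xi}v_i\Big(\frac1i-\frac1\xi\Big)=\int_1^\xi\frac{V(\lfloor u\rfloor/P)}{u^2}\,du\le\frac{\zeta(\xi/P)}{P}.\tag{2}$$

**Lemma 2.** *If $\zeta(1)\le\rho-1$, then Step 3 finds an allocation $p\le q$.*

*Proof.* Otherwise $f-\tau_i<t(\min(i,q))$ for every $i$. For $i\le q$ we have $t(i)-t(q)\le w(1/i-1/q)$. Thus (2) gives
$$B=\sum_iv_i(f-\tau_i)_+<t(q)+\zeta(1)w/P.$$
But $B-t(q)=(\beta-1+\alpha q/P)t(q)\ge(\rho-1)w/P$, a contradiction. ∎

In the rest of this subsection we assume that Step 3 always finds $p\le q$. Define the potential $\Phi=\int_0^\infty(1-V(y(s)))\,ds$, and let $\Delta_j$ be its increase when task $j$ is placed.

**Lemma 3.** *If $\Delta_j\le\alpha t_j(1)/P$ for every task $j$, then $T\le\rho\,T^{\rm opt}$.*

*Proof.* Start from a task that finishes last, and repeatedly pass to the predecessor that finishes last. This gives a path $\Pi$ whose intervals from revelation to completion partition $[0,T)$.

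Just before $j\in\Pi$ is placed, the integral of $V(y)$ over its interval is at most $B_j$. Placing $j$ lowers this integral by $\Delta_j$, and later placements cannot raise it. For the final profile $y$, we get
$$T=\Phi+\int_0^TV(y)\le\sum_j\Delta_j+\sum_{j\in\Pi}(B_j-\Delta_j)=\sum_{j\notin\Pi}\Delta_j+\sum_{j\in\Pi}B_j.$$
Lemma 1 completes the proof. ∎

It remains to bound $\Delta$ for one task. Let $y$ be the profile just before the task is placed, and let $Z=\int_r^{\tau_p}V(y)$. Then
$$\Delta=Z+\int_{\tau_p}^{\tau_p+t(p)}\big(V(y)-V(y-p/P)\big)\le Z+\frac{p\,t(p)}{P}\sup V'.\tag{3}$$
All our choices of $V$ satisfy $V'\le\alpha$. If $p=1$, then $Z=0$, and (3) gives the required bound.

Now suppose $p\ge2$. Set
$$n=p-1,\qquad w'=w-cnp>0,\qquad d'=d+2cn.$$
Then $t(p)=w'/p+d'$ and $t(n)=w'/n+d'$. Allocation $n$ misses the deadline, so $f-\tau_p<t(n)$. We can therefore write
$$f-\tau_p-t(p)=\frac{\theta w'}{p}\quad\text{with }0\le\theta<\frac1n,\qquad\text{and put}\quad\xi=\frac p{1+\theta}\in(n,p].$$

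**Lemma 4.** *If $p\ge2$, then:*

- (a) $B\ge\beta d'+(\alpha t(1)+\beta w)/P$;
- (b) $Z\le w\int_1^\xi V(\lfloor u\rfloor/P)u^{-2}du\le\zeta(\xi/P)\,w/P$;
- (c) *$\xi/P\le x_0$ for any $x_0$ with $V(x_0)<1$ and $1/x_0+\zeta(x_0)\le\rho$.*

*Proof.* (a) Expanding (1) gives
$$B-\frac{\alpha t(1)+\beta w}P\ge\beta\big(d+c(q-1)\big)+\beta\frac wq\Big(1-\frac qP\Big)+\alpha c(q-1)\frac qP.$$
Since $w/q\ge c(q-1)$ and $\alpha\ge\beta$, this is at least $\beta(d+2c(q-1))\ge\beta d'$.

(b) For $i\le n$ we have $f-\tau_i<t(i)$. Hence
$$\tau_p-\tau_i<t(i)-t(p)-\frac{\theta w'}p=\frac wi-\frac w\xi-c(p-i-\theta n)\le\frac wi-\frac w\xi.$$
Apply (2) to $Z=\sum_{i\le n}v_i(\tau_p-\tau_i)$.

(c) We have $B\le Z+f-\tau_p=Z+w'/\xi+d'$. With (a) and (b), this gives $\rho\le P/\xi+\zeta(\xi/P)$. The function $1/x+\zeta(x)$ has derivative $(V(x)-1)/x^2$, which is nonpositive everywhere and negative at $x_0$. ∎

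**Lemma 5.** *Let $p\ge2$, let $\ell(v)=\lambda-\mu v$ with $\mu>0$, and put $u=\alpha\mu p/P$. Suppose that:*

- (i) *$V'\le\alpha\,\ell(V)$ wherever $V'$ exists;*
- (ii) *$\ell(-\theta)\le1$ and $p\,\ell(\beta)\,d'\le d+cnp$;*
- (iii) $Z\le(\beta+\alpha/2)(1-e^{-u})\,w/P$.

*Then $\Delta\le\alpha t(1)/P$.*

*Proof.* By (i), the function $(\lambda/\mu-V(y))e^{\alpha\mu y}$ is nondecreasing. Therefore
$$V(y)-V(y-p/P)\le(e^u-1)\big(\lambda/\mu-V(y)\big).$$
The integral of $V(y)$ over the execution of the task is at least $B-Z-\theta w'/p$. The equality in (3) and Lemma 4(a) now give
$$\Delta\le e^uZ+(e^u-1)\left(\frac{\ell(-\theta)w'+p\,\ell(\beta)d'}{\mu p}-\frac{\alpha t(1)+\beta w}{P}\right).$$
By (ii), the first fraction is at most $t(1)/(\mu p)=\alpha t(1)/(uP)$. By (iii), $e^uZ\le(e^u-1)(\beta w+\alpha t(1)/2)/P$. Thus
$$\Delta\le(e^u-1)\Big(\frac1u-\frac12\Big)\frac{\alpha t(1)}P\le\frac{\alpha t(1)}P,$$
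where the last step uses $e^u(2-u)\le2+u$ for $u\ge0$. ∎

### 4.3 Competitive Ratios

We specify $V$ through a positive, continuous, nonincreasing function $\psi$ on $[0,1]$. Put $\epsilon=1-\int_0^1dv/\psi(v)$. Let $V=0$ on $[0,\epsilon]$ and $V'=\psi(V)$ on $(\epsilon,1]$, so that $V(1)=1$.

For $0<\epsilon_0\le\epsilon$ we have $V(y)\le\psi(0)(y-\epsilon_0)_+$. Consequently,
$$\zeta(x)\le\bar\zeta(x):=\psi(0)\Big(\ln\frac x{\epsilon_0}-1+\frac{\epsilon_0}x\Big)\qquad(x\ge\epsilon_0).$$

Let $\phi$ be the piecewise linear function through the points
$$(0,\tfrac45),\quad(\tfrac14,\tfrac34),\quad(\tfrac25,\tfrac7{10}),\quad(\tfrac35,\tfrac35),\quad(1,\tfrac13).$$
Table 2 lists our parameters.

**Table 2.** Parameters of Algorithm 1.

| Model | $\alpha$ | $\beta$ | $\psi(v)$ | $\epsilon_0$ | $x_0$ | $\bar\zeta(x_0)$ | $\bar\zeta(1)$ |
|---|---|---|---|---|---|---|---|
| Roofline | 1.49 | 1 | $25/18$ | 0.28 | 0.42 | < 0.1002 | < 0.77 |
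| Communication | 1.89 | 1 | $\alpha(3-v)/4$ | 0.1418 | 0.45 | < 0.667 | < 1.56 |
| Amdahl, general | 1.92 | 1.5 | $\alpha\phi(v)$ | 0.104 | 0.41 | < 0.961 | < 2.11 |

The inequalities $\epsilon_0\le\epsilon$ in the last two rows follow from $4\ln\frac32<1.6219$ and
$$\int_0^1\frac{dv}{\phi(v)}=5\ln\tfrac{16}{15}+3\ln\tfrac{15}{14}+2\ln\tfrac76+\tfrac32\ln\tfrac95<1.72.$$
Every row satisfies $\bar\zeta(1)\le\rho-1$ and $1/x_0+\bar\zeta(x_0)\le\rho$. By Lemmas 2–4, it suffices to prove $\Delta\le\alpha t(1)/P$ when $p\ge2$ and $\xi/P\le x_0$.

#### 4.3.1 Roofline Model

**Theorem 1.** *Algorithm 1 is 2.49-competitive for the roofline model.*

*Proof.* Here $p\,t(p)=w$. By (3) and Lemma 4(b), $\Delta\le(0.1002+25/18)w/P<1.49\,w/P$. ∎

#### 4.3.2 Communication Model

**Theorem 2.** *Algorithm 1 is 2.89-competitive for the communication model.*

*Proof.* We apply Lemma 5 with
$$\ell(v)=1-\frac{v+\theta}{2(1+\theta)}.$$
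Since $\theta\le1$, we have $\ell(v)\ge(3-v)/4$ on $[0,1]$, which gives (i). Condition (ii) holds with equality, because $\ell(1)=1/2$ and $d=0$.

Put $x=\xi/P\le0.45$, so that $u=0.945x$. For (iii), it suffices to show
$$\bar\zeta(x)\le1.945\,(1-e^{-0.945x})\qquad\text{on }[\epsilon_0,0.45].$$
The ratio $\bar\zeta(x)/x$ increases on this interval, because $\ln r\le2(1-1/r)$ for $1\le r\le4$. The right side divided by $x$ decreases. At $x=0.45$, the left side is below $0.667$ and the right side exceeds $0.673$. ∎

#### 4.3.3 Amdahl's Model and the General Model

The following estimate lets us treat small allocations together with large ones.

**Lemma 6.** *For an integer $n\ge1$ and reals $\xi\in(n,n+1]$ and $E>0$,*
$$I:=E\int_1^\xi\frac{(\lfloor u\rfloor-E)_+}{u^2}\,du\le\frac{13}{80}\cdot\frac{n\xi}{n+1}.$$

*Proof.* Let $j=\lfloor E\rfloor+1$. The integrand vanishes below $j$, so we may assume $j\le n$.

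**Case 1: $n<2j$.** We have $E(\lfloor u\rfloor-E)\le\lfloor u\rfloor^2/4$. The mean of $\lfloor u\rfloor^2/u^2$ is $i/(i+1)\le n/\xi$ on $[i,i+1]$ for $i<n$, and it is $n/\xi$ on $[n,\xi]$. Hence
$$I\le\frac n4\Big(1-\frac j\xi\Big)\le\frac{n\xi}{16j}\le\frac{n\xi}{8(n+1)}.$$

**Case 2: $n\ge2j$.** Put $r=\xi/j$ and $F=\int_j^\xi\lfloor u\rfloor u^{-2}du$. Then
$$I=EF-E^2\,\frac{r-1}\xi\le\frac{\xi F^2}{4(r-1)}.$$
We claim that $F\le\frac{2n}{2n+1}\ln r$. To see this, integrate $2n/u-(2n+1)\lfloor u\rfloor/u^2$ over $[j,\xi]$. Since $\ln(1+1/i)\ge2/(2i+1)$, the interval $[i,i+1]$ contributes at least
$$\frac{2n-2i-1}{(2i+1)(i+1)}.$$
This is positive for $i<n$, and it is at least $1/(3n)$ for $i=j\le n/2$. On $[n,\xi)$ the integrand is $n(2u-2n-1)/u^2$, which contributes at least $-1/(4n)$. The claim follows, and it gives $F^2\le\frac n{n+1}\ln^2r$.

Finally, $\ln^2r/(r-1)$ is largest where $\ln r=2(1-1/r)$ with $r>1$. This root exceeds $4.91$, and the value there is $4(r-1)/r^2<0.65$. ∎

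**Theorem 3.** *Algorithm 1 is 3.42-competitive for the general model, and hence for Amdahl's model.*

*Proof.* We apply Lemma 5 with
$$\ell(v)=1-\frac np\cdot\frac{v+\theta}{\beta+\theta}.$$
Condition (ii) holds because $\ell(-\theta)=1$, $p\,\ell(\beta)=1$ and $p\ge2$.

For (i), the bound $\theta\le1/n$ gives
$$\ell(v)\ge1-\frac{2n(nv+1)}{(n+1)(3n+2)}\qquad(0\le v\le1).$$
It suffices to compare the right side with $\phi$ at the five points that define $\phi$. At $v=0,\frac14,\frac25$, the comparisons reduce to
$$(n-1)(3n-2)\ge0,\qquad(n-1)(n-2)\ge0,\qquad(n-2)(n-3)\ge0.$$
These hold for all integers $n\ge1$. At $v=\frac35$ and $v=1$, the comparisons reduce to $2\ge0$.

For (iii), put $x=n\xi/(pP)\le0.41$. Lemma 4(b) and Lemma 6 with $E=0.104P$ give
$$Z\le\frac{1.536}{0.104}\cdot\frac{13}{80}\cdot\frac{xw}P=2.4\,\frac{xw}P.$$
Moreover, $u=\frac{\alpha n}{(\beta+\theta)P}\ge\frac\alpha\beta x=1.28x$. So we need $2.4x\le2.46\,(1-e^{-1.28x})$ on $[0,0.41]$. By concavity it suffices to check $x=0.41$, where the left side is $0.984$ and the right side exceeds 1. ∎

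#### 4.3.4 Tasks of Intermediate Parallelism

**Theorem 4.** *Let $0<\delta\le1/4$. With suitable parameters, Algorithm 1 is $(\rho_*+O(\sqrt\delta))$-competitive for general-model tasks whose maximum speedups lie in $[1/\delta,\delta P]$.*

*Proof.* Take
$$\beta=\frac{\rho_*}{\rho_*-1},\qquad\alpha_0=\frac{\beta\ln\rho_*}{1-3\delta},\qquad\alpha=(1+2\sqrt\delta)\alpha_0,\qquad\psi(v)=\alpha_0\Big(1-\frac v\beta\Big).$$
Then $\epsilon=3\delta$ and $\alpha+\beta=\rho_*+O(\sqrt\delta)$.

Let $i=\min(q,\lceil3\delta P\rceil)$. Since $w\le\delta Pt^{\min}$, we have $t(i)\le\frac43t(q)\le B$. Also $V(y)=0$ on $[r,\tau_i)$, so $f\ge\tau_i+B$. Thus Step 3 finds $p\le i\le q$, and $Z=0$.

Suppose first that $p\le1/\sqrt\delta$. The value $t^{\min}$ is attained at an allocation of at least $q$, so $d+c(p-1)\le t^{\min}\le\delta t(1)$. Hence $p\,t(p)\le(1+\sqrt\delta)t(1)$, and (3) gives $\Delta\le\alpha t(1)/P$.

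Otherwise $\theta<2\sqrt\delta$. Then $\ell=\psi/\alpha$ satisfies $\ell(-\theta)\le1$ and $\ell(\beta)=0$, and Lemma 5 gives the same bound. Lemma 3 completes the proof. ∎

## 5 Lower Bounds for Any Deterministic Online Algorithm

### 5.1 Analysis Overview

The adversary reveals a task and observes its allocation. If the task runs slowly, the adversary puts it on the critical path. If it runs quickly, it wastes area, and the adversary continues on the remaining processors. The scheduler may also delay the task. During such a delay, the adversary plays small copies of its own best strategy, so the scheduler gains nothing by waiting.

All graphs below are *forests*, meaning that each task has at most one predecessor. Against a deterministic algorithm, an adaptive adversary produces a fixed instance.

Let $Q=\lceil P^{3/4}\rceil$. The *length* of a task is $\min_{p\le Q}t(p)$, and its *work* is $t(1)$. The *depth* of a forest is the largest total length of a path.

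**Definition 1.** A pair $(C,A)$ of nonnegative reals is *$m$-forcible* if, for every $\eta>0$, some adversary achieves the following against every scheduler that uses at most $m$ processors before time 1. It reveals a finite forest of depth at most $C+\eta$ and total work at most $A+\eta$, and this forest is not completed before time 1.

It suffices to consider schedulers that never use more than $m$ processors, because the adversary can stop revealing tasks at time 1. The set of $m$-forcible pairs is closed. It contains $(0,m)$, as many tiny independent tasks show.

Scaling all times by $h$ gives a *copy of duration $h$*. We *attach* a copy to a task by making its roots successors of that task. In a sequence of copies, each one is attached to the last task to finish in the previous one.

### 5.2 Step 1: Trading Work for Depth

**Lemma 7.** *Let $J$ be a task of length 1, work $W$ and maximum speedup at most $\Lambda$. Let $0<s\le1\le g'<g$, and suppose that every allocation of $J$ satisfies*
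$$t(p)\ge1/s\qquad\text{or}\qquad p\,t(p)\ge gW.$$
*If $(C',m/g'+\Lambda)$ is $m$-forcible for all $m\le P$, then so is $(C,m/g+\Lambda)$, where*
$$Cg=C'g'+s(g-g').$$
*The only additional tasks needed are scaled versions of $J$.*

*Proof.* We use induction on $m$. The case $m=0$ is immediate.

Put $A=m/g+\Lambda$, and let $A^*\le m$ be the least value for which $(C,A^*)$ is $m$-forcible with the allowed tasks. Suppose that $A^*>A$. We construct a strategy that improves on $A^*$. We omit the errors $\eta$ per unit of duration, which can be made arbitrarily small.

The strategy proceeds in rounds. A round reveals $J$ and, in parallel, starts a *timer*. The timer is a sequence of copies for $(C,A^*)$, each of small duration $h$. No new copy is begun once $J$ has started, or once the total duration $\sigma$ of the copies begun has reached $1/C$. Thus $\sigma\le1/C+h$, and $J$ starts at least $\sigma-h$ after the round begins. There are three cases, and each defines a number $u$.

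**Case 1: the timer ends before $J$ starts.** The round ends with $J$. Put $u=t^{\min}$. The path through the round has length $1\le C\sigma$. The work outside the timer is $W\le\Lambda u\le Au$.

**Case 2: $J$ starts during the timer, with $t(p)\ge1/s$.** Abandon the timer. Attach to $J$ a copy for $(C',m/g'+\Lambda)$ of duration $D=g'/(s(g-g'))$. Put $u=1/s+D=Dg/g'$. The path has length at most $1+C'D=Cu$. Since $W\le\Lambda/s$, the work outside the timer is at most $W+(m/g'+\Lambda)D\le Au$.

**Case 3: $J$ starts during the timer, with $t(p)<1/s$.** Put $u=t(p)$, so that $W\le pu/g$. Let the current timer copy finish. If $J$ is still running, continue the sequence with a copy for $m-p$ processors, whose duration is the remaining execution time of $J$. By induction, this copy can use the pair $(C,A-p/g)$. The path follows the timer and this copy, and has length at most $C(\sigma+u)$. The work outside the timer is at most $W+(A-p/g)u\le Au$.

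The next round is attached to the last task of the path. In every case, the round

- takes time at least $\sigma+u-h$,
- extends the path by at most $C(\sigma+u)$, and
- adds work at most $A^*\sigma+Au$.

Moreover, $u\ge t^{\min}$, and $\sigma+u$ is bounded.

Repeat until $L=\sum(\sigma+u)$ is large. The forest then has depth at most $CL+O(1)$ and makespan at least $(1-h/t^{\min})L$. Its work is at most
$$\Big(A^*-(A^*-A)\frac{t^{\min}}{t^{\min}+1/C+h}\Big)L.$$
Rescaling, and letting $h\to0$ and $L\to\infty$, contradicts the minimality of $A^*$. ∎

A *brick* is an Amdahl task with $t(p)=d(1+\sqrt P/p)$ for some $d>0$. Its maximum speedup is exactly $\sqrt P$. Let $\kappa(z)=1-(1+z)e^{-z}$.

**Lemma 8.** *For large $P$, all $m\le P$ and all $z\in[0,2]$, the pair $\big(\kappa(z)+2P^{-1/4},\ me^{-z}+\sqrt P\big)$ is $m$-forcible using only bricks.*

*Proof.* A brick has length at most $d(1+P^{-1/4})$. If $p\,t(p)<g\,t(1)$, then
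$$\frac d{t(p)}=1-\frac{\sqrt P}{p+\sqrt P}\le1-\frac1g+P^{-1/2}.$$
So Lemma 7 applies with $\Lambda=\sqrt P$ and $s=1-1/g+2P^{-1/4}$, for every $g\in(1,e^2]$.

Start from $(0,m+\Lambda)$ and apply the lemma along a partition of $[1,e^z]$. As the mesh tends to zero, the resulting value of $C$ tends to
$$e^{-z}\int_1^{e^z}\big(1-1/g+2P^{-1/4}\big)\,dg\le\kappa(z)+2P^{-1/4}.\qquad∎$$

### 5.3 Step 2: Comparison with an Offline Schedule

**Lemma 9.** *If $(C,A)$ is $P$-forcible and $Q<P$, then every deterministic algorithm has ratio at least $1/\max(C,A/(P-Q))$.*

*Proof.* Play $N$ copies of duration 1 in sequence. The online makespan is at least $N$.

Let $L=\max(C+\eta,(A+\eta)/(P-Q))$. Offline, run the path that links the copies on $Q$ dedicated processors. It passes copy $i$ by time $iL$. Run the other tasks of copy $i$ sequentially during $[iL,iL+A+\eta]$, assigning copies cyclically to the other $P-Q$ processors. The makespan is at most $NL+A+\eta$. Now let $N\to\infty$ and $\eta\to0$. ∎

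**Theorem 5.** *Every deterministic online algorithm has competitive ratio at least $\rho_*$ for the Amdahl and general models, even if all tasks have maximum speedup $\sqrt P$. For the communication model, the ratio is at least $\pi^2/3-1$.*

*Proof.* For $z=\ln\rho_*$ we have $\kappa(z)=e^{-z}=1/\rho_*$. Lemmas 8 and 9 give the first claim as $P\to\infty$.

For the communication model, use the task $t(p)=1/p+c(p-1)$ with $c=(g-1)/2$. Every $p\ge2$ has area at least $g\,t(1)$. For fixed $g$ and large $P$, after scaling the task to length 1, Lemma 7 therefore applies with
$$s=s(c)=\min_{p\ge1}\big(1/p+c(p-1)\big).$$
For a fixed partition, $\Lambda$ can be chosen independently of $P$. Arguing as above, we obtain the lower bound $\rho$ whenever $\int_1^\rho s((g-1)/2)\,dg=1$.

We have $s(c)=1$ for $c\ge1/2$. Below $1/2$, the function is linear between consecutive points $c=1/(i(i+1))$, where it equals $2/(i+1)$. Hence
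$$\int_0^{1/2}s=\sum_{i\ge1}\Big(\frac1{i+1}+\frac1{i+2}\Big)\frac2{i(i+1)(i+2)}=2-\frac{\pi^2}6.$$
To evaluate the sum, write its term as $\frac3{2i}-\frac2{i+1}+\frac1{2(i+2)}-\frac2{(i+1)^2}+\frac1{(i+2)^2}$. The equation $2(2-\pi^2/6)+(\rho-2)=1$ gives $\rho=\pi^2/3-1$. ∎

*Remarks.* For fixed $\delta$ and large $P$, we have $\sqrt P\in[1/\delta,\delta P]$. The optimal deterministic ratio for the tasks of Theorem 4 therefore lies between $\rho_*$ and $\rho_*+O(\sqrt\delta)$.

## 6 A Strictly Larger Lower Bound for Unrestricted Tasks

We now show that the restriction in Theorem 4 cannot simply be dropped.

**Theorem 6.** *There is a constant $\rho'>\rho_*$ such that no deterministic online algorithm is $\rho'$-competitive for Amdahl's model.*

An algorithm with ratio close to $\rho_*$ has almost no freedom when it places bricks. The adversary uses this to prescribe the free profile, and then reveals a perfectly parallel task ($d=0$) that fits this profile badly.

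In this section $P$ is even, and all work is divided by $P$. The notation $o(1)$ refers to $P\to\infty$ with all other constants fixed. Put
$$k=\ln\rho_*,\qquad\beta=\frac{\rho_*}{\rho_*-1},\qquad\alpha=k\beta,\qquad V(y)=\beta(1-e^{-ky}).$$
Then $\alpha+\beta=\rho_*$, $V(1)=1$, $V'=k(\beta-V)$, and
$$V(y)=\beta\kappa(ky)+\alpha ye^{-ky}.\tag{4}$$
We define the length of a perfectly parallel task to be its execution time on $P/2$ processors.

**Lemma 10.** *There are constants $\gamma,M>0$ such that, for all large $P$, an adversary can reveal a forest and mark a path from a root with the following properties. The length $C$ of the path and the total work $A$ are at most $M$. The scheduler needs time at least $\beta C+\alpha A+\gamma$ to complete the path. All tasks are bricks, except possibly one perfectly parallel task on the path.*

*Proof.* **Constants.** Choose $y_0\in(0,1/4)$ with
$$\int_{2y_0}^1V(y)y^{-2}dy>\alpha+2\beta.\tag{5}$$
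This is possible because $V'(0)>0$. Put $v_0=V(y_0)$ and $\kappa_0=\kappa(ky_0)$. Choose $K$ with $\alpha\kappa_0v_0K/4\ge6\alpha k+2$, and put $W=y_0e^{-2K}$. The constants hidden by $O(\cdot)$ depend only on these choices.

Next choose a large integer $N$, and put
$$\eta=\frac{1-2y_0}N,\quad\delta_i=\eta^{2(N+1-i)},\quad r_i=(1-K\eta)^i,\quad f_i=-\frac W{1-i\eta},\quad\gamma=\frac{\eta\delta_1}2.$$
We have $r_N\ge e^{-2K}$, so $|f_i|\le W/(2y_0)\le r_N/2$. We shift time so that the construction begins at $-1$.

**The path.** The adversary attaches *side bricks* to the path and *counts* some of them when they start. The *width* of a brick is its allocation divided by $P$. Let $y(s)$ be the fraction of processors not used at time $s$ by the bricks counted so far.

The path is extended by a sequence of *slices*. A slice begun when the free fraction is $y$ is a copy from Lemma 8 with $m=yP$ and $z=ky$. Its duration is $P^{-2}$, shortened if a counted brick ends earlier. Per unit of duration, we charge $\kappa(ky)+o(1)$ to $C$ and $ye^{-ky}+o(1)$ to $A$. These charges bound the true values. Any time a slice takes beyond its duration is called *stall*.

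**The balance.** At time $t$, define
$$\Gamma=(t+1)-\beta C-\alpha A+\int_t^\infty\big(1-V(y(s))\big)\,ds.$$
It changes in the following ways.

- By (4), slices lower $\Gamma$ by only $o(1)$ over any bounded total duration. At most $P$ slices are affected by the start of a counted brick. During stall, $\Gamma$ grows at rate $V(y)$.
- Revealing a side brick of work $\omega$ lowers $\Gamma$ by $\alpha\omega$.
- Suppose a side brick $J$ starts with width $x$ and execution time $t_J$. Let $R$ be the integral of $V(y)$ over its execution, before it is counted, and put $D=\beta d-R$. By concavity of $V$, counting $J$ raises $\Gamma$ by at least
$$kx(\beta t_J-R)=(1-o(1))\alpha\omega+kxD.\tag{6}$$
This quantity is also at least $k(\beta-1)xd$.
- Instead of counting $J$, the adversary may *switch* to it. It abandons the slices begun since $J$ was revealed and continues the path from $J$. Let $C_J$ be the length charged to those slices. By the time $J$ completes, switching has changed $\Gamma$ by at least $\beta C_J-D-o(1)$. If $J$ is still waiting, switching guarantees at least $\beta C_J-\beta d-o(1)$.

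The adversary *stops* as soon as it can guarantee $\Gamma\ge2\gamma$, either by switching or directly. Switching is tested first. After stopping, it counts no further bricks and plays slices until all counted bricks have ended. The integral in $\Gamma$ is then zero, which gives the required inequality.

**Phases.** Phase $i\in\{1,\dots,N\}$ begins at time $-r_{i-1}$. Its side bricks all have the same parameter $d$, fixed at that moment by
$$\beta d=\int_{-r_{i-1}}^{f_i}V(y).$$
At the start of each slice, the adversary reveals just enough of them to bring their waiting work to at least $\delta_i$. It counts each one when it starts.

The phase is *complete* once their counted width reaches $\eta$. No more bricks of the phase are then revealed, and those still waiting are ignored. If the phase is not complete at time $-r_i$, the adversary reveals no more side bricks and plays slices until all waiting bricks of the phase have started and been counted.

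Suppose that the adversary has not stopped. For large $N$ and then large $P$, the following statements hold during phase $i$.

1. We have $\Gamma\ge-2\alpha\delta_i+v_0\cdot(\text{total stall})$.
2. Every counted brick of the phase has $D\ge\beta C_J-3\alpha\delta_i$.
3. The counted width of the phase is at most $\eta+O(\delta_i)\le2\eta$. Summing over phases gives $y\ge2y_0-O(\eta^2)\ge y_0$.

We prove them together by induction over events. Statement 2 follows from Statement 1 just before the brick starts, since the adversary did not switch.

For Statement 3, note that $v_0r_{i-1}/2\le\beta d\le r_{i-1}$. Counting a brick therefore raises $\Gamma$ by at least a constant times its width. Since $\Gamma$ stays in $[-2\alpha\delta_i,2\gamma)$, bricks counted with no side brick revealed in between have total width $O(\delta_i)$.

For Statement 1, sum the changes of $\Gamma$. Earlier phases and the $o(1)$ terms lose $O(\delta_{i-1})$ in total. Hence
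$$\Gamma\ge v_0\cdot(\text{total stall})-\alpha\cdot(\text{waiting work})+k\sum xD-O(\eta^2\delta_i),\tag{7}$$
where the waiting work and the sum refer to phase $i$. The waiting work is at most $\delta_i+o(1)$. Statements 2 and 3 give $k\sum xD\ge-6\alpha k\eta\delta_i$, and Statement 1 follows.

**Every phase completes on time.** Suppose phase $i$ does not. At time $-r_i$ it has lasted $K\eta r_{i-1}$. Stall takes $O(\delta_i)$ of this time, and slices in which a counted brick starts have total duration $o(1)$. So for at least half of the phase, work at least $\delta_i$ was waiting while $C$ grew at rate at least $\kappa_0$.

All waiting bricks start within a bounded further duration, since otherwise the adversary could switch. Once they have started,
$$\sum\omega C_J\ge\kappa_0\delta_iK\eta r_{i-1}/2.$$
By Statement 2, $v_0t_J\le R\le2r_{i-1}$, and so $x\ge\omega/t_J\ge v_0\omega/(2r_{i-1})$. Now (7) and Statement 2 give
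$$\Gamma\ge\big(\alpha\kappa_0v_0K/4-6\alpha k-O(\eta)\big)\eta\delta_i\ge2\gamma.$$
This contradicts the assumption that the adversary has not stopped.

**The resulting profile.** Summing (6) over all phases gives $\sum xD\le O(\eta^2)$. Every counted brick also has $D\ge-O(\eta^2)$. Thus the bricks with $|D|>\eta$ have total width $O(\eta)$.

Consider any other counted brick of phase $i$, and let $f$ be its completion time. It starts within $K\eta$ of $-r_{i-1}$, and $y$ changes by at most $2\eta$ during the phase. Therefore $-D=\int_{f_i}^fV(y)+O(\eta)$. Since $V(y)\ge v_0$, we get $f=f_i+O(\eta)$.

The times $f_i$ are at least $W\eta$ apart, and phase $i$ has width $\eta+O(\delta_i)$. It follows that
$$y(t)=\min(1,W/|t|)+O(\eta)\qquad\text{for }-W/(2y_0)\le t<0.$$

**The perfectly parallel task.** Unless the adversary stops, some slice ends within $O(\eta)$ after time $-W/(2y_0)$. At that moment, continue the path with a perfectly parallel task of work $W$ and length $2W$.

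If this task starts at time $t<0$, its width is at most $W/|t|+O(\eta)$. So it cannot finish before time $-O(\eta)$. No slices are charged in the meantime, so at its completion
$$\Gamma\ge\int_{-W/(2y_0)}^{-W}V(W/|t|)\,dt-(\alpha+2\beta)W-O(\eta).$$
The integral equals $W\int_{2y_0}^1V(y)y^{-2}dy$. By (5), $\Gamma\ge2\gamma$ for large $N$, and the adversary stops.

Finally, every counted brick has $t_J\le2/v_0$, and the total counted width is at most 1. Hence the total duration of the slices and the total work of the side bricks are bounded independently of $P$. This gives $M$. ∎

*Proof of Theorem 6.* We first balance path length and work. Fix a large constant $L\ge3M$. After playing Lemma 10, define $z$ and $h$ by
$$e^z-1-z=\frac{L-C}{L-A},\qquad h=(L-A)e^z.$$
Then $C+h\kappa(z)=A+he^{-z}=L$. Since $e^k-1-k=1$, we also have $z=k+O(1/L)$. Extend the path by copies from Lemma 8 with $m=P$ and this $z$, each of duration at most $P^{-2}$ and of total duration $h$. Call the whole construction a *block*. Its path length and its work are both at most $L+o(1)$.

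The function $\beta\kappa(z)+\alpha e^{-z}$ has value 1 and derivative 0 at $z=k$. Hence
$$\rho_*L=\beta C+\alpha A+h+O(1/L).$$
For large $L$, the online algorithm therefore needs time at least $\rho_*L+\gamma/2$ per block.

Link $n$ blocks along their marked paths. We describe an offline schedule of makespan $nL'+O_P(1)$, where $L'=L+o(1)$ and the additive term does not depend on $n$.

The path passes block $i$ during $[(i-1)L',iL']$. Its bricks use $Q$ dedicated processors, and its perfectly parallel task uses a fixed set $H$ of $P/2$ other processors. The remaining tasks of the block form two sequential jobs, both released at time $iL'$. The *first job* consists of the tasks from Lemma 10, and the *second job* consists of the tasks from the extension.

The processors of $H$ greedily run second jobs and pause between tasks to make room for the perfectly parallel tasks. Each task of a second job takes time $O(1/P)$, so these pauses waste $o(1)$ time per block. The other $P/2-Q$ processors greedily run both kinds of jobs, giving priority to first jobs. Since $L\ge3M$, first jobs wait only $O_P(1)$.

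Choose $L'$ so that the work and waste of a block fit into time $L'$ on $P-Q$ processors. Let $[t_0,t_1]$ be a maximal interval during which some second job is always waiting. All $P-Q$ processors are busy in this interval, apart from the pauses. They process a backlog of size $O_P(1)$ and blocks of index at least $t_0/L'$. Thus $t_1\le nL'+O_P(1)$, which gives the claimed makespan.

As $n\to\infty$ and then $P\to\infty$, the ratio is at least $\rho_*+\gamma/(2L)-o(1)$. ∎

## 7 Conclusion and Future Work

Letting allocations depend on existing reservations improves the competitive ratio in all four speedup models. For the Amdahl and general models, the optimal deterministic ratio tends to $\rho_*$ for tasks of intermediate parallelism, and it lies in $(\rho_*,3.42]$ for unrestricted tasks.

We have not determined the exact unrestricted ratio in any of the four models, and the gap given by Theorem 6 is very small. Two further questions are whether the roofline model admits a 2-competitive algorithm, and whether randomization can beat $\rho_*$ for Amdahl's model.
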